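# Meaningful Information in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sophistication of a finite object is the length of the shortest model that accounts for all of its regularity. When models may run for any length of time, the outputs of a computable random process have almost no sophistication. We show that this changes when the models are polynomial-time computable distributions. Efficient random processes then produce $n$-bit strings of superlogarithmic sophistication if and only if one-way functions exist, and in that case they reach $n^{1-\epsilon}$. Our main result is that they reach the maximum, $n-o(n)$, if some one-way function has security $2^{\lambda^\beta}$ on $\lambda$-bit inputs, with $\beta>1/2$. Thus absolutely nonstochastic objects can be made efficiently from coin flips. In fact, $o(n)$ check bits can be inserted into any string so that every polynomial-time model for which the result is typical contains all but $o(n)$ bits of its information. Every proportion of meaningful to accidental information arises in this way, with a minimal sufficient statistic that is unique up to $o(n)$ bits.

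## I. Introduction

Kolmogorov complexity tells us how much information a string holds, but not what kind. A page of a grammar and a page of lottery results may have the same complexity, although we would call the first mostly structure and the second noise. Algorithmic statistics draws the distinction by describing a string in two parts: a model, and a code for the string given the model. The model is a sufficient statistic if the two parts together are about as short as the shortest description of the string. The length of the shortest such model is the *sophistication* of the string, which Vitányi [22] develops as the measure of its meaningful information.

Sophistication can be almost as large as the length of the string. Such strings are called absolutely nonstochastic, and Kolmogorov asked whether they can occur in nature (see [22]). If nature is a simple computable random process, the answer is no, for a discouraging reason. The distribution of the process is itself a sufficient statistic for nearly all of its outputs. However elaborate those outputs look, their meaningful information is bounded by the size of the program that generated them.

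This argument ignores the difference between running a process and computing its probabilities. A statistician needs the probabilities, both to encode the data and to predict them. We therefore ask Kolmogorov's question for models that can be used in this way in polynomial time. How much meaningful information can an efficient process create?

### A. Related Work

Nonstochastic strings were constructed by Shen [18]. Sufficient statistics were studied for sets and distributions by Gács, Tromp and Vitányi [6], and for total functions by Koppel [12] and Vitányi [22]. Vereshchagin and Vitányi [21] determined the possible trade-offs between the two parts of the code. High sophistication in this theory requires logical depth on the Busy Beaver scale [2]. The rarity of nonstochastic strings is surveyed in [20], and Vovk [23] examines how it depends on the setting.

Milovanov and Vereshchagin [16] developed a polynomial-time theory in which hypotheses are samplers. Under complexity assumptions they showed that there exist strings with no simple acceptable explanation. Finzi et al. [5] introduced epiplexity, a time-bounded analog of sophistication for random variables, and obtained from one-way functions random variables of epiplexity $\Omega(\log n)$. Both papers use wider model classes than ours. We return to this point in Remark VII.2.

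Ben-David et al. [3] showed that one-way functions separate efficiently samplable from efficiently computable distributions. Nandakumar et al. [17] proved a separation of this kind for betting strategies on infinite sequences, together with a converse. In those results the model is fixed before the data are drawn. A statistic is chosen afterwards, and may store a large part of the data.

Our closest technical predecessor is the inaccessible entropy of Haitner, Reingold, Vadhan and Wee [8]. They show that an efficient process that emits a one-way function value in short pieces, followed by a preimage, misses $\omega(\log\lambda)$ of the $\lambda$ available bits of entropy. We borrow their rejection-sampling inverter and their device of staggering instances to equalize entropy. Our analysis of the inverter by relative entropy follows the approach of Agrawal et al. [1]. We also chain a hash function in the manner of Merkle [15] and Damgård [4].

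### B. This Work

We first show that the polynomial-time theory is nontrivial for efficiently generated data exactly when one-way functions exist (Theorem V.1). If sophistication can be made superlogarithmic, it can be made $n^{1-\epsilon}$. This part uses standard cryptographic tools.

The main result, Theorem VI.1, needs a new construction. In the strings of Theorem V.1 the guaranteed sophistication is a vanishing fraction of the complexity. We have to force almost *every* bit into the model. We do so with a code of rate $1-o(1)$ that applies to every individual message. The assumption is a one-way function of security $2^{\lambda^\beta}$ for some $\beta>1/2$. No algebraic structure, regularity or collision resistance is required, so every exponentially hard one-way function qualifies.

Applied to a random message, the code gives strings of sophistication $n-o(n)$, even when the two-part code is allowed to waste $n^{1-\epsilon}$ bits (Theorem VII.1). Appending noise gives any smaller proportion, and every minimal sufficient statistic is then equivalent to the message up to $o(n)$ bits.

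## II. Preliminaries

Strings are binary, $l(x)$ is the length of $x$, and logarithms are to base 2.

### A. Kolmogorov Complexity

Fix a universal prefix machine $U$ with an auxiliary input, simulating other machines with polynomial overhead. Let $K$ be the associated prefix complexity, without a time bound. We use symmetry of information with logarithmic precision, and two further standard facts [14]. If a program of length $\ell$ computes from $z$ a function $\rho\ge0$ with $\sum_x\rho(x)\le1$, then

$$K(x\mid z)\le \log 1/\rho(x)+\ell+O(1). \tag{II.1}$$

For every distribution $D$ and every fixed $z$, Kraft's inequality gives

$$D\{x: K(x\mid z)<\log 1/D(x)-\ell\}\le 2^{-\ell}. \tag{II.2}$$

### B. Sources and Observers

A *source* is a probabilistic polynomial-time algorithm, without advice, that on input $1^n$ outputs an $n$-bit string.

An *observer* consists of a polynomial time bound $t$ and strings $e_n$ with $l(e_n)\le t(n)$. The string $e_n$ is background knowledge, fixed before the data are drawn, and may be empty. When the data have length $n$, all complexities are tacitly conditional on $(n,e_n)$. Constants in asymptotic notation, and the meaning of "large $n$," may depend on the observer.

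### C. One-Way Functions

A polynomial-time computable function $f$ is *one-way* if, for every polynomial $T$ and all large $\lambda$, no circuit of size $T(\lambda)$ finds a preimage of $f(s)$ with probability at least $1/T(\lambda)$ over uniform $s\in\{0,1\}^\lambda$. It is *$\beta$-hard* if this holds for $T(\lambda)=2^{\lambda^\beta}$. We use two published results.

**Fact A** [9]. If one-way functions exist, there is a polynomial-time $G$ mapping $\lambda$ bits to $\lambda^2$ bits with the following property. For every polynomial $T$ and all large $\lambda$, no circuit of size $T(\lambda)$ distinguishes $G(s)$ from a uniform string with advantage $1/T(\lambda)$.

**Fact B** [11]. Suppose one-way functions do not exist. Let $F_n$ be functions on $\mathrm{poly}(n)$ bits, uniformly computable in time $\mathrm{poly}(n)$, and let $T$ be a polynomial. Then there are polynomial-size probabilistic circuits $I_n$ such that, for infinitely many $n$ and uniform $s$, the pairs $(s,F_n(s))$ and $(I_n(F_n(s)),F_n(s))$ are within total variation distance $1/T(n)$.

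We also use that the field with $2^\ell$ elements can be constructed in time polynomial in $\ell$ [19].

**Lemma II.1.** *If there is a $\beta$-hard function for some $\beta>1/2$, then there is a length-preserving $\beta'$-hard function for some $\beta'>1/2$.*

*Proof.* Let $f_0$ be $\beta$-hard, where we may assume $\beta<1$. For input length $\lambda$ put $\ell=\lfloor\lambda/4\rfloor$. Read from the input a string $s\in\{0,1\}^\ell$ and an element $\xi$ of the field with $2^{2\ell}$ elements. Pad $f_0(s)$ injectively to a length depending only on $\ell$, and regard it as a polynomial of degree $\mathrm{poly}(\ell)$ over that field. Output $\xi$ and the value of the polynomial at $\xi$, padded with zeros to length $\lambda$.

Except with probability $\mathrm{poly}(\ell)2^{-\ell}$, none of the other polynomials arising from $f_0$ takes the same value at $\xi$. In that case every preimage of the output yields a preimage of $f_0(s)$. Hence the new function is $\beta'$-hard for every $\beta'<\beta$. ∎

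## III. Model Classes

### A. Function Models

In [22] models are required to be total, because a universal partial function would be a sufficient statistic for everything. Under a time bound, totality no longer prevents this. The function that runs its argument for $t(n)$ steps, and returns $0$ if it has not halted, is total, fast and simple. It absorbs every $t$-bounded two-part code into the second part.

What is lost is the ability to *find* the second part. For a total recursive function it can be found from the data by search. We keep this property by using distributions for which both encoding and decoding are efficient.

### B. Probability Models

**Definition III.1.** Fix an observer and a length $n$. A *feasible model* is a program $p$ such that, for every string $v$ with $l(v)<n$, the machine $U$ with program $p$ and auxiliary input $(n,e_n,v)$ halts within $t(n)$ steps and outputs a binary fraction $P(1\mid v)\in[0,1]$. With $P(0\mid v)=1-P(1\mid v)$, its distribution is
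$$P(x)=\prod_{i=1}^nP(x_i\mid x_1\ldots x_{i-1}).$$

Up to rounding and a polynomial change in $t$, these are the polynomial-time computable distributions of Levin [13], namely those whose cumulative distribution function is efficiently computable. Indeed, a conditional probability $\theta$ is a ratio of differences of that function. Replacing $\theta$ by a binary fraction within $\frac1{4n}$ of $(1-\frac1{2n})\theta+\frac1{4n}$ lengthens no code by more than one bit. Arithmetic coding supplies an efficient data-to-model code of length $\log 1/P(x)+O(1)$.

### C. Set Models

The data-to-model code for a finite set $S$ is the lexicographical index of $x$ in $S$. Suppose that $S$ is efficiently rankable [7], so that the number of its elements preceding any given string can be computed in polynomial time. Then the uniform distribution on $S$ has an efficiently computable cumulative distribution function. Our lower bounds therefore cover these set models too.

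## IV. Typicality and Sufficient Statistic

**Definition IV.1.** The *randomness deficiency* of $x$ for a feasible model $p$ is
$$\delta(x\mid p)=\log 1/P(x)-K(x\mid p).$$
The model is *$\sigma$-sufficient* for $x$ if
$$l(p)+\log 1/P(x)\le K(x)+\sigma.$$
The *sophistication* $\mathrm{soph}_\sigma(x)$ is the least length of a $\sigma$-sufficient feasible model, or $\infty$ if there is none. A model attaining it is a *minimal* $\sigma$-sufficient statistic.

Since $K(x)\le l(p)+K(x\mid p)+O(1)$, a $\sigma$-sufficient model satisfies

$$\delta(x\mid p)\le\sigma+O(1). \tag{IV.1}$$

So sufficiency implies typicality, as in the unbounded theory. The next lemma shows that the sophistication is finite for the sources we construct.

**Lemma IV.2 (Existence).** *Let a source output $x=g_n(s)\eta$, where $s$ and $\eta$ are independent uniform strings of prescribed lengths, and $g_n$ is injective and computable in polynomial time. For every observer with a large enough polynomial $t$, with probability at least $1-n^{-2}$, we have $K(x)\ge l(s)+l(\eta)-2\log n$, and $x$ has an $O(\log n)$-sufficient feasible model of length $l(s)+O(\log n)$.*

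*Proof.* The first assertion is (II.2). For the second, take the model that stores $s$, predicts $g_n(s)$ with certainty, and treats the remaining bits as fair coin flips. ∎

## V. Minimal Sufficient Statistic and One-Way Functions

**Theorem V.1.** *The following are equivalent.*

*(i) One-way functions exist.*

*(ii) There is a source such that, for every observer, every constant $a$ and all large $n$, its output satisfies $\mathrm{soph}_{a\log n}(x)>a\log n$ with probability at least $1/2$.*

*(iii) For every $0<\epsilon<1$ there is a source such that, for every observer, its output has the following property with probability $1-o(1)$. We have $K(x)=o(n)$, but every feasible model of length at most $n^{1-\epsilon}$ has $\log1/P(x)\ge n-o(n)$. In particular, $\mathrm{soph}_{n/2}(x)>n^{1-\epsilon}$.*

*Proof.* (i)⇒(iii). We may take $\epsilon$ rational. Put $\lambda=\lceil n^{\epsilon/2}\rceil$ and $r=\lfloor n/(\lambda^2+\lambda)\rfloor$, so that $r\sim n^{1-\epsilon}$. With $G$ from Fact A and independent uniform seeds, output
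$$x=G(s_1)s_1\cdots G(s_r)s_r\,0\cdots0 .$$
Then $K(x)\le r\lambda+O(\log n)=o(n)$.

Fix a feasible model $p$. Call $j$ a *hit* if $P$ gives $G(s_j)$ probability at least $2^{\lambda-\lambda^2}$, conditional on the preceding bits. For any fixed preceding bits, this is a test computed by a circuit of size $\mathrm{poly}(\lambda)$. It accepts at most a $2^{-\lambda}$ fraction of all $\lambda^2$-bit strings. By Fact A, for large $n$ the conditional probability of a hit is at most $n^{-2}$, uniformly in $p$ and the preceding bits.

The probability of at least $g$ hits is thus at most $r^gn^{-2g}\le n^{-g}$. Take $g=\lceil 1+l(p)/\log n\rceil$ and sum over $p$ using Kraft's inequality. With probability at least $1-1/n$, all feasible models simultaneously satisfy
$$\log 1/P(x)\ge\Bigl(r-1-\frac{l(p)}{\log n}\Bigr)(\lambda^2-\lambda).$$
For $l(p)\le n^{1-\epsilon}$ the right side is $n-o(n)$.

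(iii)⇒(ii) is immediate.

(ii)⇒(i). This is the extrapolation argument of Impagliazzo and Levin [10]. Suppose there are no one-way functions, and let $D$ be the distribution of a source. Let $F_n$ map the coins of the source and an index $i\le 2^{\lceil\log n\rceil}$ to $(i,x_1\ldots x_{i-1})$, or to $i$ alone if $i>n$. Take $I_n$ from Fact B with $T(n)=n^6$.

Let $\tilde P(1\mid v)$ be the probability that $I_n(l(v)+1,v)$ returns coins for which the source has a 1 in position $l(v)+1$. For infinitely many $n$,
$$\sum_{i=1}^n \mathbf E_{x\sim D}\bigl|\tilde P(1\mid x_{<i})-D(1\mid x_{<i})\bigr|\le 2n^{-5}.$$
Estimate $\tilde P(1\mid v)$ by polynomially many runs of $I_n$. By Hoeffding's inequality and a union bound, one choice of coins makes the error at most $n^{-6}$ for all $v$. Let $e_n$ be the resulting deterministic circuit. For a suitable $t$, the constant-length program that evaluates $e_n$ is a feasible model $P$.

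Coupling bit by bit shows that $P$ and $D$ are within distance $3n^{-5}$ for the lengths above. Hence $D\{x:P(x)<D(x)/2\}\le6n^{-5}$. By (II.2), this model is $(2\log n+O(1))$-sufficient with probability $1-o(1)$ along these lengths. So (ii) fails with $a=3$. ∎

## VI. Absolutely Nonstochastic Objects

**Theorem VI.1.** *Suppose there is a $\beta$-hard function for some $\beta>1/2$, and let $0<\epsilon<1$ be rational. There is a probabilistic polynomial-time encoder that, given $1^n$ and a string $w$ with $l(w)\le n$, outputs a string $\hat w$ with the following properties.*

*(i) The string $\hat w$ is obtained by inserting $O(n^{1-\epsilon/14})$ bits into $w$, at positions that depend only on $n$ and $l(w)$.*

*(ii) For every observer, all large $n$ and every $w$, the following holds with probability $1-2^{-n^{\Omega(1)}}$ over the coins of the encoder. For every $n$-bit string $x$ beginning with $\hat w$ and every feasible model $p$,*
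$$\delta(x\mid p)\le 2n^{1-\epsilon}\quad\Longrightarrow\quad K(\hat w\mid p)=O(n/\log\log n).$$
*The program that recovers $\hat w$ from $p$ can be taken to run in polynomial time.*

Here is the idea. The check bits are computed from right to left. Read from left to right, the blocks of the message implicitly reveal many values of a one-way function, a few bits at a time, and later their preimages. If a model leaves a block open to chance, then it leaves open most of the bits revealed by that block. We arrange that, for every choice of enough nearby blocks, many function values are revealed in exactly those blocks. A model that left them all open could be steered to a given function value and made to produce a preimage. The function inputs are far longer in total than the message, but nearly all of them are hash values that need not be written down.

### A. The Encoder

By Lemma II.1, let $f$ be length-preserving and $\beta$-hard with $\beta>1/2$. Throughout, $n$ is large. Put
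$$k=\Bigl\lfloor\frac{\epsilon}{14}\log n\Bigr\rfloor,\quad \nu=2^k,\quad c=\Bigl\lceil\frac k{\log k}\Bigr\rceil,\quad\lambda=ck,\quad B=\nu^3,\quad R=2\nu^4 .$$
Then $\nu^{14}\le n^\epsilon$ and $n=2^{O(k)}$. Since $\beta>1/2$, we have $\lambda^\beta/k\to\infty$. Therefore:

$$\text{no circuit of size } n^{O(1)} \text{ inverts } f \text{ on } \{0,1\}^\lambda \text{ with probability } \nu^{-12}. \tag{VI.1}$$

A *seed* is a string $s\in\{0,1\}^\lambda$. It has $c+1$ *pieces*: the consecutive $k$-bit parts $Y_1(s),\ldots,Y_c(s)$ of $f(s)$, and $Y_{c+1}(s)=s$. Write $\mu(y_i\mid y_1\ldots y_{i-1})$ for the conditional probability of the $i$th piece of a uniform seed. Its nonzero values are at least $2^{-\lambda}$.

A *schedule* is an integer sequence $J=(j_1,\ldots,j_{c+1})$ with
$$k\ge j_1>\cdots>j_c>j_{c+1}=0.$$
There are at most $\nu$ schedules. A *layer* $z$ is an array of seeds $z(J,u)$, one for every schedule $J$ and every $u\in\{1,\ldots,R\}$. It has $M\le2\nu^5$ seeds and $m=M\lambda$ bits.

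Consider layers $z_0,\ldots,z_{B+k}$. We say that piece $i$ of $z_b(J,u)$ is *due* at time $b-j_i$. For $1\le b\le B$ define two objects.

- The *column* $C_b$ lists the pieces due at time $b$. Its coordinate $(J,u,i)$ is $Y_i(z_{b+j_i}(J,u))$. It has $2m$ bits, contains $z_b$, and depends only on $z_b,\ldots,z_{b+k}$. Different coordinates come from different seeds.
- The *context* $\Gamma_b$ consists of $z_{b-1}$ and those pieces of $z_b,\ldots,z_{b+k}$ that are due before time $b$. It has at most $(k+1)m\le\nu^6$ bits.

For $b<B$, the pair $(\Gamma_b,C_b)$ determines $\Gamma_{b+1}$.

The *key* is a random polynomial of degree less than $\nu^7$ over the field with $2^{\nu^6}$ elements. It takes $\nu^{13}$ bits. We evaluate it on triples $(b,C,d)$ with $1\le b\le B$, $l(C)=2m$ and $l(d)=\nu^4$, encoded as distinct field elements, and keep $m+\nu^3$ bits of the value. We denote both the key and this function by $h$. The values of $h$ at any $\nu^7$ distinct triples are independent and uniform.

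To encode $\nu^7$ message bits $d_1\ldots d_B$, where $l(d_b)=\nu^4$, choose the *trailer* $z_B,\ldots,z_{B+k}$ uniformly. For $b=B,\ldots,1$ compute

$$z_{b-1}\,\tau_b=h(b,C_b,d_b), \tag{VI.2}$$

where $l(z_{b-1})=m$ and $l(\tau_b)=\nu^3$. The resulting *segment* is
$$X=\Gamma_1\;(\tau_1d_1)\cdots(\tau_Bd_B)\;z_B\cdots z_{B+k}.$$
We call $\Gamma_1$ the *header* and $\tau_bd_b$ the $b$th *block*. Every string of this length, whether or not it is a segment, contains a trailer and strings $d_b$. So (VI.2) assigns layers to every such string, in polynomial time given $h$.

Finally, cut $w$ into $r=\lfloor l(w)/\nu^7\rfloor$ parts of length $\nu^7$ and a remainder $w'$. Encode the parts as segments with a common key, and put
$$\hat w=h\,X_1\cdots X_r\,w'\,h .$$
The second copy of the key is used only in Section VII. The number of inserted bits is at most $2\nu^{13}+3r\nu^6\le5n/\nu$. This proves part (i) of the theorem.

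### B. Regular Segments and Good Keys

A context $\Gamma$ records, for each coordinate of the next column, the earlier pieces of the same seed. Let $\mu_\Gamma^{J,u,i}$ be the conditional distribution $\mu$ of that coordinate given those pieces. Let $\mu_\Gamma$ be the product of these distributions. A column $C$ is *likely* for $\Gamma$ if
$$\mu_\Gamma(C)\ge2^{-m-\nu^3/2}.$$

**Definition VI.2.** A segment is *regular* if, for every $b$, its column $C_b$ is likely for $\Gamma_b$ and is the only likely column $C$ with $h(b,C,d_b)=z_{b-1}\tau_b$. The set of regular segments for the key $h$ is $V_h$.

In a regular segment, $\Gamma_b$ and block $b$ determine $C_b$. Induction from the header gives the following.

**Prefix property.** Regular segments that agree before block $b$ have the same $\Gamma_b$. If they also agree in block $b$, they have the same $C_b$.

We need one further property of the key. A *table* is a tuple $\phi=(\phi_1,\ldots,\phi_R)$ of functions $\phi_u:\{0,1\}^k\to\{1,\frac12,\ldots,2^{-k}\}$ with $\sum_y\phi_u(y)\le3$. For $i\le c$, a column $C$ is *biased* for $(\Gamma,J,i,\phi)$ if it is likely for $\Gamma$ and

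$$\prod_{u=1}^R\frac{\phi_u(C(J,u,i))}{\mu_\Gamma^{J,u,i}(C(J,u,i))}\ge8^R. \tag{VI.3}$$

**Definition VI.3.** A key is *good* if, for all $b,\Gamma,J,i,\phi$, there are fewer than $\nu^7$ pairs $(C,d)$ such that $C$ is biased for $(\Gamma,J,i,\phi)$ and the first $m$ bits of $h(b,C,d)$ equal the layer stored in $\Gamma$.

Regularity and goodness are decidable. We never need to decide them efficiently.

**Lemma VI.4.** *For every $w$, with probability $1-2^{-n^{\Omega(1)}}$ the key is good and all segments of $\hat w$ are regular.*

*Proof.* Fix $b,\Gamma,J,i,\phi$. Under $\mu_\Gamma$ the product in (VI.3) has expectation at most $3^R$, so the biased columns have total probability at most $(3/8)^R\le2^{-R}$. Each of them is likely. Hence the number of pairs $(C,d)$ with $C$ biased is at most
$$2^{-R}\,2^{m+\nu^3/2}\,2^{\nu^4}\le2^{m-1}.$$
The probability that $\nu^7$ of these pairs hash to the prescribed layer is at most $(2^{m-1})^{\nu^7}2^{-m\nu^7}=2^{-\nu^7}$. There are at most
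$$B\cdot2^{\nu^6}\cdot\nu\cdot c\cdot(k+1)^{R\nu}\le2^{2\nu^6}$$
choices of $b,\Gamma,J,i,\phi$. So the key is good except with probability $2^{2\nu^6-\nu^7}$.

Now consider one segment, with the key again uniformly random. The recursion (VI.2) evaluates $h$ at $B$ triples with distinct first entries. Thus $z_0,\ldots,z_{B+k}$ are independent and uniform.

It follows that $\log1/\mu_{\Gamma_b}(C_b)$ is a sum of $M(c+1)$ independent terms in $[0,\lambda]$. The term at $(J,u,i)$ has as its mean the Shannon entropy $H(Y_i\mid Y_1,\ldots,Y_{i-1})$. For each $(J,u)$ these means add up to $\lambda$, so the whole sum has mean $m$. By Hoeffding's inequality, $C_b$ is likely except with probability
$$\exp\Bigl(-\frac{\nu^6}{2M(c+1)\lambda^2}\Bigr)\le\exp\Bigl(-\frac{\nu}{4(c+1)\lambda^2}\Bigr).$$

For uniqueness, condition on the trailer and on the hash values obtained at times greater than $b$. This fixes $C_b$ and $\mu_{\Gamma_b}$, since the latter does not depend on $z_{b-1}$. There are at most $2^{m+\nu^3/2}$ likely columns. Each likely $C\ne C_b$ satisfies $h(b,C,d_b)=h(b,C_b,d_b)$ with probability $2^{-m-\nu^3}$. So uniqueness fails with probability at most $2^{-\nu^3/2}$. A union bound over the at most $n$ blocks completes the proof. ∎

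### C. Few Blocks Can Be Left to Chance

Let $P$ be a distribution on strings of segment length, given by its next-bit probabilities. A block of a string $X$ is *live* if its probability under $P$, conditional on the preceding bits of $X$, is at most $\nu^{-13}$. The string is *noisy* for $P$ if some $k$ consecutive blocks include $c$ live ones.

**Lemma VI.5.** *For every polynomial $T$ the following holds for all large $n$. Let $h$ be good, and let the next-bit probabilities of $P$ be binary fractions computed by a circuit of size $T(n)$. If $P(V_h)\ge1-\nu^{-6}$, then*
$$P\{X\in V_h: X\text{ is noisy for }P\}\le1/\nu .$$

The circuit may depend on the key in any way.

*Proof.* Suppose the conclusion fails. We construct an inverter that contradicts (VI.1).

*Step 1: fixing the live blocks.* There are at most $B2^k=\nu^4$ tuples $b_1<\cdots<b_c$ with $b_c-b_1<k$. For one of them, the regular segments that are live at all of $b_1,\ldots,b_c$ have probability greater than $\nu^{-5}$.

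Let $A_i$ be the prefix of $X$ before block $b_i$, and let $A_i^+$ be the prefix that includes this block. By Markov's inequality, $P(V_h\mid A_i^+)<1/2$ has probability at most $2\nu^{-6}$. Discard the segments for which this happens for some $i$. What remains is a set $E\subseteq V_h$ with
$$P(E)\ge\nu^{-5}-2c\nu^{-6}\ge\nu^{-5}/2,$$
on which every block $b_i$ is live and $P(V_h\mid A_i^+)\ge1/2$. Let $Q$ be $P$ conditioned on $E$.

Let $J$ be the schedule with $j_i=b_c+1-b_i$ for $i\le c$. For every string $X$ of segment length put
$$s_u(X)=z_{b_c+1}(J,u),\qquad Y_i^u=Y_i(s_u(X)).$$
For $i\le c$, the piece $Y_i^u$ is the coordinate $(J,u,i)$ of $C_{b_i}$. By the prefix property, all regular segments extending $A_i^+$ have the same $Y_i^u$. So if $X\in E$ has $Y_i^u=y$, then

$$P(Y_i^u=y\mid A_i^+)\ge1/2. \tag{VI.4}$$

*Step 2: some seed is not much biased.* For $X\in E$ and $i\le c$ define
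$$q_{i,u}(y)=Q(Y_i^u=y\mid A_i),\qquad \mu_{i,u}=\mu(Y_i^u\mid Y_1^u\ldots Y_{i-1}^u),$$
and let
$$\kappa_{i,u}=\mathbf E_Q\log\frac{q_{i,u}(Y_i^u)}{\mu_{i,u}}.$$

Fix $i$. A value of $A_i$ occurring in $E$ determines $\Gamma_{b_i}$ and the functions $q_{i,u}$. Round each $q_{i,u}(y)$ up to the nearest element $\phi_u(y)$ of $\{1,\frac12,\ldots,2^{-k}\}$. Since $\phi_u(y)\le2q_{i,u}(y)+2^{-k}$, this is a table. Call $X\in E$ *exceptional* if $C_{b_i}$ is biased for $(\Gamma_{b_i},J,i,\phi)$.

The pair $(C_{b_i},d_{b_i})$ hashes to the layer stored in $\Gamma_{b_i}$, and it determines block $b_i$. As the key is good, fewer than $\nu^7$ different blocks follow a given $A_i$ in exceptional segments. Each of these blocks is live. Therefore the exceptional segments have $P$-probability at most $\nu^7\nu^{-13}=\nu^{-6}$, and $Q$-probability at most $2/\nu$.

Consider the average
$$\frac1R\sum_u\log\frac{q_{i,u}(Y_i^u)}{\mu_{i,u}}.$$
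It is always at most $\lambda$. On a nonexceptional segment it is less than 3, because $C_{b_i}$ is likely and so (VI.3) must fail. Hence
$$\frac1R\sum_u\kappa_{i,u}\le3+\frac{2\lambda}{\nu}\le4.$$
Summing over $i$, we find an index $u$, fixed from now on, with

$$\sum_{i=1}^c\kappa_{i,u}\le4c. \tag{VI.5}$$

*Step 3: the inverter.* The input is $y=y_1\ldots y_c$, with $l(y_i)=k$. Generate a string $X$ from left to right according to $P$, except at the blocks $b_i$. On reaching block $b_i$, make up to $\nu$ independent trials. In each trial, complete the current prefix to full length according to $P$, and compute $Y_i^u$ of the completed string by (VI.2). At the first trial with $Y_i^u=y_i$, keep block $b_i$ of that completion, discard the rest, and continue. If no trial succeeds, give up. At the end, output $s_u(X)$.

With $P$, $h$, the $b_i$ and $u$ built in, this is a probabilistic circuit of size $n^{O(1)}$.

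Put $\pi_i(y)=P(Y_i^u=y\mid A_i)$. Given $A_i$, the inverter reaches a particular $A_i^+$ with probability
$$P(A_i^+\mid A_i)\;P(Y_i^u=y_i\mid A_i^+)\sum_{j=0}^{\nu-1}(1-\pi_i(y_i))^j .$$
Since $(1-\pi)^\nu\le1/(1+\nu\pi)$ for $0\le\pi\le1$, the sum is at least $1/(\pi_i(y_i)+1/\nu)$.

Let the input be $f(s)$ for uniform $s$. For $X\in E$, the input equals $f(s_u(X))$ with probability $\prod_i\mu_{i,u}$. If the inverter then generates $X$, it succeeds. These events are disjoint for different $X$. By (VI.4), the probability of success is at least

$$P(E)\;\mathbf E_Q\prod_{i=1}^c\frac{\mu_{i,u}}{2\,(\pi_i(Y_i^u)+1/\nu)}. \tag{VI.6}$$

There are $\nu$ strings of length $k$, so $\sum_y(\pi_i(y)+1/\nu)=2$. Jensen's inequality, applied conditionally on $A_i$, gives
$$\mathbf E_Q\log\frac{\pi_i(Y_i^u)+1/\nu}{q_{i,u}(Y_i^u)}\le1 .$$
Together with (VI.5), this shows that the expected logarithm of the product in (VI.6) is at least $-c-c-4c=-6c$. By Jensen's inequality again, (VI.6) is at least
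$$\tfrac12\nu^{-5}2^{-6c}\ge\nu^{-12}.$$
Fixing the best coins of the inverter contradicts (VI.1). ∎

### D. Proof of Theorem VI.1(ii)

By Lemma VI.4 we may assume that $\hat w$ has a good key and regular segments. Let $x$ begin with $\hat w$, and let $p$ be a feasible model with $\delta(x\mid p)\le2n^{1-\epsilon}$.

Parse an arbitrary $n$-bit string $x'$ as a key $h'$, then $r$ strings $X'_1,\ldots,X'_r$ of segment length, and a rest. Let $P_j$ be the distribution that the model assigns to $X'_j$ given the preceding bits. Its next-bit probabilities are computed by a circuit whose size is bounded by a polynomial depending only on the observer.

Call $j$ *careless* if $P_j(V_{h'})<1-\nu^{-6}$. This depends only on the bits before $X_j'$. Let $L(x')$ be the number of careless indices. Let $Z(x')$ be the number of the other indices for which $X'_j$ is regular and noisy for $P_j$.

If $h'$ is good and all $X'_j$ are regular, put
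$$\rho_1(x')=P(x')\,(1-\nu^{-6})^{-L(x')},\qquad \rho_2(x')=P(x')\,2^{Z(x')}(1+1/\nu)^{-r}.$$
Otherwise put $\rho_1(x')=\rho_2(x')=0$.

Given a good key, each function is $P$ times one factor for each $j$. Every factor has conditional expectation at most 1 given the preceding bits. For $\rho_1$, this holds because the factor vanishes outside $V_{h'}$ and equals $(1-\nu^{-6})^{-1}$ only when $j$ is careless. For $\rho_2$, it holds by Lemma VI.5. Hence both functions sum to at most 1.

Both are computable from $p$, $n$, $e_n$ and $r$. By (II.1),
$$\delta(x\mid p)\ge\nu^{-6}L(x)-O(\log n),\qquad\delta(x\mid p)\ge Z(x)-2r/\nu-O(\log n).$$
The segments counted by $L(x)$ and $Z(x)$ therefore have total length
$$O\bigl(\nu^{13}n^{1-\epsilon}+r\nu^6\bigr)=O(n/\nu).$$

We now describe $\hat w$ given $p$. Write down $l(w)$, the key, $w'$, all headers and trailers, and the segments just counted. Add one flag per block, saying whether that block is written literally. All this takes $O(n/\nu)$ bits.

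The other segments are not noisy, so each has at most $c\lceil B/k\rceil$ live blocks. Writing these literally takes $O(nc/k)=O(n/\log\log n)$ bits.

Every remaining block is one of fewer than $\nu^{13}$ strings whose conditional probability exceeds $\nu^{-13}$. We give its index among them in $13k$ bits, which takes $O(nk/\nu^4)$ bits in total.

The decoder works from left to right. To list the candidates for a block, it extends partial blocks one bit at a time and keeps those of conditional probability greater than $\nu^{-13}$. Fewer than $\nu^{13}$ survive at each length, so it runs in polynomial time. ∎

## VII. Separating Meaningful from Accidental Information

We can now prescribe which part of the data is to be meaningful.

**Theorem VII.1.** *Suppose there is a $\beta$-hard function for some $\beta>1/2$. Let $0\le\alpha\le1$ and $0<\epsilon<1$ be rational. There is a source whose output $x$ contains, at fixed positions, a uniformly random string $w$ of length $\alpha n-o(n)$, and there is a constant $a$, with the following property. For every observer with a large enough polynomial $t$, with probability $1-o(1)$, and for all $\sigma$ with $a\log n\le\sigma\le n^{1-\epsilon}$:*

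*(i) $K(x)=n-o(n)$ and $\mathrm{soph}_\sigma(x)=\alpha n\pm o(n)$.*

*(ii) Every $\sigma$-sufficient feasible model $p$ has $K(w\mid p)=o(n)$. If $p$ is minimal, then also $K(p\mid w)=o(n)$.*

*(iii) The reverse of $x$ has a $\sigma$-sufficient feasible model of constant length.*

*Proof.* Choose $w$ uniformly of length $\lfloor\alpha(n-5n/\nu)\rfloor$. Output $x=\hat w\eta$, where the uniform string $\eta$ brings the length to $n$.

The message, the key and the trailers all appear in $\hat w$, and they determine it. So Lemma IV.2 applies. With probability $1-o(1)$ it gives $K(x)=n-o(n)$ and $\mathrm{soph}_\sigma(x)\le l(w)+o(n)$. We may also assume $K(w)\ge l(w)-2\log n$, and the conclusion of Theorem VI.1.

Let $p$ be $\sigma$-sufficient. By (IV.1) and Theorem VI.1, $K(w\mid p)=o(n)$. Hence
$$l(p)\ge K(w)-K(w\mid p)-O(1)\ge l(w)-o(n),$$
which proves (i). If $p$ is minimal, symmetry of information gives
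$$K(p\mid w)\le l(p)+K(w\mid p)-K(w)+O(\log n)=o(n).$$
This proves (ii).

For (iii), read $x$ from right to left. We meet $\eta$, the key and $w'$ first. In each segment we then meet the trailer, followed by $d_B,\tau_B,\ldots,d_1,\tau_1$ and the header. The other copy of the key comes last. By (VI.2), each bit is either a fresh coin flip or a polynomial-time function of the bits already read. So the exact distribution of the reversed string is a feasible model of constant length. By (II.2) it is $\sigma$-sufficient with probability $1-o(1)$. ∎

For $\alpha=1$ the output is absolutely nonstochastic: its length, complexity and sophistication agree up to $o(n)$.

**Remark VII.2.** By part (iii), the order of presentation can change sophistication by almost the full length of the string. Polynomial sophistication, however, does not depend on reading in order. Admit as models all programs that compute a probability mass function pointwise in time $t$. This includes the models of [5].

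The construction in [9] turns a $\beta$-hard function into a generator from $\lfloor n/3\rfloor$ to $n$ bits that is secure against circuits of size $2^{n^\gamma}$, for some $0<\gamma<1$. Consider the test whether some model of length at most $n^\gamma/2$ has $P(x)\ge2^{-2n/3}$. It has circuits of size $2^{n^\gamma/2}\mathrm{poly}(n)$, and accepts a uniform string with probability $o(1)$. So it also accepts the generator's output with probability $o(1)$. That output has complexity at most $n/3+O(\log n)$. With probability $1-o(1)$, its sophistication in the wider class at $\sigma=n/4$ therefore exceeds $n^\gamma/2$. ◇

## VIII. Discussion

Without time bounds, a simple computable process creates almost no meaningful information. For polynomial-time computable models, and under the stated hardness assumption, such a process can create as much as its output has room for. Its minimal sufficient statistic can also be identified: up to $o(n)$ bits, it is a designated part of the data. This answers Kolmogorov's question affirmatively for observers limited to these models.

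Some cryptographic assumption is unavoidable, since by Theorem V.1 even superlogarithmic sophistication implies that one-way functions exist. We have not shown that an arbitrary one-way function gives $n-o(n)$. The exponent $1/2$ enters because the encoder must provide for every schedule, which limits a seed to $O(\log n)$ pieces of $O(\log n)$ bits each. It also remains open whether $n-o(n)$ can be reached from a comparable assumption for the wider model class of Remark VII.2.
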